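\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Hev}{H^{\mathrm{ev}}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\begin{abstract}
Antol\'in-Camarena, Gritschacher, and Villarreal asked whether the integral
cohomology of $BG$ embeds in that of the classifying space for commutativity
whenever $G$ is a compact connected Lie group. We show that it need not. For
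each prime $p$, some central quotient of a power of $SU(p)$ has a
characteristic class of order $p$ that vanishes on all bundles with commuting
transition functions. The class is found by comparing a family of commutative
cocycles with its point-wise powers. Point-wise inversion also shows that no
such class exists in degrees at most five.
\end{abstract}

\title[Commutative cocycles and characteristic classes]{Commutative cocycles
and characteristic classes of connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R40; Secondary 55R35, 20J06}
\keywords{Commutative cocycle, characteristic class, commuting matrices}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group. In Adem--Cohen--Torres-Giese~\cite{ACT}, the
commuting tuples in $G$ were assembled into a subspace $\Bcom G\subset BG$.
Adem--G\'omez~\cite{AG} showed that a bundle over a finite complex has a
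classifying map into this subspace exactly when it can be described by a
\emph{commutative cocycle}, meaning one whose values at any given point commute
with one another. The kernel of the restriction map
\begin{equation}\label{eq:iota}
\iota^*\co H^*(BG;\Z)\longrightarrow H^*(\Bcom G;\Z)
\end{equation}
therefore consists of obstructions to finding such a cocycle.
Antol\'in-Camarena, Gritschacher, and Villarreal proved that (\ref{eq:iota}) is
injective for $SU(2)$, $U(2)$, $O(2)$ and $SO(3)$, and recorded that its mod
$2$ analogue is not injective for the quaternion group $Q_8$. They asked whether
(\ref{eq:iota}) is injective for every \emph{connected} $G$
\cite[Question 1.3]{AGV1}.

Our main result, Theorem~\ref{thm:main}, answers this in the negative at every
prime. Given $p$, we construct a group
\[G=SU(p)^n/\Gamma,\]
with $\Gamma$ central, for which the kernel of (\ref{eq:iota}) contains
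elements of order $p$ in infinitely many degrees. Injectivity fails with
$\F_p$--coefficients as well.

The closest earlier work concerns detection on subgroups. Adams conjectured
that for $G$ connected and $p$ odd, elementary abelian $p$--subgroups detect
$H^*(BG;\F_p)$. At $p=2$, classes that escape detection were found by
Kono--Yagita~\cite{KY} for $\Spin(11)$ and $E_7$, and by Kameko~\cite{Ka} for a
central quotient of $SU(2)^3$. More recently, Fan~\cite{Fan} disproved the
conjecture using projective unitary groups. Vanishing on $\Bcom G$ is a
stronger requirement, because $\Bcom G$ receives maps from all continuous
\emph{families} of abelian subgroups. In fact, $\iota^*$ is injective for every
spin group (Proposition~\ref{prop:spin}).

Our starting point is the method of Ramras--Villarreal~\cite{RV}. They used
that the point-wise powers $\alpha^k$ of a commutative cocycle are again
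cocycles, and they studied $\alpha$ through the class
$w_2(\alpha)+w_2(\alpha^{-1})$. We apply this method to the family of all
conjugates of a finite subgroup $L\leq G$. For odd $p$, inversion splits a
characteristic class of degree two into an even and an odd part. We arrange,
using a surface of genus two, for the even part to vanish and for the odd part
to lie in an ideal of square zero. The product of two such classes is then zero
on the family, although it is non-zero on $BL$
(Proposition~\ref{prop:vanishing}). At $p=2$ this splitting is unavailable, and
we compensate by enlarging $L$. In Section~\ref{sec:construction} we build $G$
so that $L$ is a centralizer, and in Section~\ref{sec:kernel} we use this to
pass from one family to the whole of $\Bcom G$. The linear algebra involved is
collected in the Appendix.

The last section contains two positive results. Besides the statement on spin
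groups, we use inversion to prove that $\iota^*$ is injective in degrees at
most five for all connected $G$ (Theorem~\ref{thm:five}).

\begin{remark}
Question 1.3 of \cite{AGV1} also asks, more broadly, which compact Lie groups
have $\iota^*$ injective. We do not give a classification. In particular, we do
not know whether injectivity can fail for a simple or a simply connected group.
\end{remark}

\section{Families of commutative cocycles and power operations}
\label{sec:families}

From now on $G$ is a compact connected Lie group and $p$ is a prime. Cohomology
has coefficients in $\F_p$ unless others are shown, $\beta$ is the Bockstein,
and $\Hev$ is the even degree part. Let $C_k(G)\subset G^k$ be the space of
commuting $k$--tuples. These spaces form a simplicial subspace of the bar
construction, with realization $\Bcom G$ and inclusion
$\iota\co\Bcom G\to BG$. Raising all entries to the $k$--th power gives the
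\emph{power operation}
\[\phi^k\co\Bcom G\to\Bcom G\qquad(k\in\Z);\]
see \cite[Section 2]{RV}. The same definitions apply to finite groups. The
operations commute with homomorphisms, and $\phi^0$ is constant.

Our simplicial spaces and their subspaces are compact and semialgebraic in each
degree. By triangulation they are proper, and inclusions between them are
cofibrations. Consequently a map of such pairs $g\co(X',Y')\to(X,Y)$, with
$Y'=g^{-1}(Y)$, induces an isomorphism in relative cohomology if in each
simplicial degree it maps $X'\setminus Y'$ bijectively to $X\setminus Y$.

\begin{lemma}\label{lem:glue}\
\begin{enumerate}
\item Suppose $g\co(X',Y')\to(X,Y)$ induces an isomorphism in relative
cohomology. If $u,v\in H^*(X)$ satisfy $u|_Y=0$ and $g^*v=0$, then $uv=0$.
\item If $X$ is a finite union of simplicial subspaces $X_i$ as above, and
$u_i\in H^*(X)$ vanishes on $X_i$, then $\prod_i u_i=0$.
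\item On a fiber bundle over a compact manifold, a class that vanishes on all
fibers is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift $u$ to $\tilde u\in H^*(X,Y)$. Then $g^*(\tilde uv)=0$, so
$\tilde uv=0$. Part (2) follows from (1) by induction. For (3), cover the base
by finitely many contractible open sets; the class vanishes over each of them.
\end{proof}

\begin{definition}
Let $L\trianglelefteq M$ be finite subgroups of $G$. Set
\[X(L,M)=(G\times\Bcom L)/M,\qquad (g,x)\cdot m=(gm,m^{-1}xm),\]
and $X(L)=X(L,L)$. Thus $X(L,M)$ is a bundle over $G/M$ with fiber $\Bcom L$.
The \emph{conjugation map} $c\co X(L,M)\to\Bcom G$ sends $[g,x]$ to $gxg^{-1}$.
\end{definition}

The $G$--bundle classified by $\iota c$ reduces to $M$, as follows. We use the
model of $EM$ with simplices $(m_0,\ldots,m_k)$, which projects to $BM$ by
taking the quotients $m_{i-1}^{-1}m_i$. Let $Y\subset EM$ be the preimage of
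$\Bcom L$, and put
\[\widetilde X(L,M)=(G\times Y)/M,\]
where $M$ acts on both factors by right translation. Left translation on $Y$
makes this a principal $M$--bundle over $X(L,M)$. Let $\mu\co X(L,M)\to BM$
classify it, and write $\mu_k=\mu\circ(1\times\phi^k)$. On a fiber, $\mu$ is
homotopic to the inclusion $\Bcom L\to BM$.

A homomorphism $\theta\co L\to D$ to an $\F_p$--vector space is invariant under
conjugation, so it defines a map
\[\theta''\co X(L)\to BD,\qquad [g,x]\mapsto B\theta(x).\]
For $a\in D^*=H^1(BD)$ we write $a'=\mu_0^*\theta^*a$ and $a''=(\theta'')^*a$.

\begin{lemma}\label{lem:mu}\
\begin{enumerate}
\item The composite of $\mu_k$ with $BM\to BG$ is homotopic to $\iota\phi^kc$.
\item The map $X(L)\to X(L,M)$ is the pullback along $\mu$ of the regular
covering $BL\to BM$, and the resulting map $X(L)\to BL$ is $\mu$.
\item In $H^1(X(L))$ we have $\mu_k^*\theta^*a=a'+ka''$.
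\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\widetilde X(L,M)\to EG$, $[g,y]\mapsto yg^{-1}$, is left
$M$--equivariant and covers $\iota c$. This is the case $k=1$, and the others
follow from $c\circ(1\times\phi^k)=\phi^kc$.

(2) The vertices of a simplex of $Y$ lie in one coset of $L$. Hence $Y$ is a
disjoint union of pieces indexed by $M/L$, which right translation permutes
transitively. It follows that $\widetilde X(L,M)=\widetilde X(L,L)$ as left
$L$--spaces, and the quotient of this space by $L$ is $X(L)$.

(3) The $D$--bundle induced from $\widetilde X(L,L)$ is pulled back from the
bundle $(G\times ED)/L\to G/L\times BD$, where $L$ translates $ED$ through
$\theta$. The latter is the sum of a $D$--bundle over $G/L$ and the universal
bundle over $BD$. So $\mu^*\theta^*a$ is the sum of $a''$ and a class from
$G/L$. The map $1\times\phi^k$ multiplies $a''$ by $k$ and fixes the other
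summand. Taking $k=0$ identifies that summand with $a'$.
\end{proof}

We will need to descend along the coverings in part (2). The next two lemmas
adapt a standard argument about the image of the transfer; compare
Benson~\cite{Be}.

\begin{lemma}\label{lem:trace}
Let a finite group $W$ act on a finitely generated commutative graded
$\F_p$--algebra $S$, and let $y\in S^W$ be homogeneous. Suppose $W$ acts freely
on the set of ring homomorphisms $\xi\co S\to\Fbar$ with $\xi(y)\neq0$. Then a
power of $y$ equals $\sum_{g\in W}gz$ for some homogeneous $z\in S$.
\end{lemma}

\begin{proof}
The sums $\sum_g gz$ with $z\in S[y^{-1}]$ form an ideal of $S[y^{-1}]^W$. If
this ideal were proper, then by integrality some
$\xi\co S[y^{-1}]\to\Fbar$ would vanish on it. The distinct homomorphisms
$\xi\circ g$ would then sum to zero, contrary to linear independence of
characters. So the ideal contains $1$. Now clear denominators and take a
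homogeneous component.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $y\in\Hev(BM)$ be homogeneous, and suppose that
$y^r|_{BL}=\sum_{m\in M/L}m^*z$ for some $r$ and some homogeneous
$z\in\Hev(BL)$. If $u\in H^*(X(L,M))$ vanishes on $X(L)$, then
$(\mu^*y)^su=0$ for large $s$.
\end{lemma}

\begin{proof}
Let $t\in H^*(BM)$ be the transfer of $z$. By Lemma~\ref{lem:mu}(2) and the
projection formula, $(\mu^*t)u$ is the transfer of
$(\mu^*z)\,u|_{X(L)}=0$. The class $y^r-t$ vanishes on $BL$, so
$\mu^*(y^r-t)$ is nilpotent by Lemma~\ref{lem:glue}(3). Hence $\mu^*y^r$ and
$\mu^*t$ have the same $p^j$--th power for large $j$.
\end{proof}

\section{Characteristic classes on a single family}\label{sec:local}

In this section we give conditions under which a product of two classes of
degree two vanishes on $X(L)$, and we show that they can be met at each prime.

\subsection{The inverse map in degree two}

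For a finite $\F_p$--vector space $D$, let $Q(D)\subset H^2(BD)$ be the span of
the products of degree one classes. This is $\Lambda^2D^*$ for odd $p$, and the
space of quadratic forms for $p=2$. Each $q\in Q(D)$ has an associated
alternating form $\widehat q$, which is linear in $q$ and is given on products
by
\[\widehat{ab}(x,y)=a(x)b(y)-a(y)b(x).\]
Given a subspace $R\subset Q(D)$, call a pair $(x,y)$ in $D$
\emph{$R$--isotropic} if $\widehat q(x,y)=0$ for all $q\in R$. Let $P(D,R)$ be
the central extension of $D$ by $R^*$ classified by the inclusion
$R\subset H^2(BD)$. By the five-term exact sequence, $R$ is the kernel of
$H^2(BD)\to H^2(BP(D,R))$.

\begin{definition}\label{def:admissible}
Let $q_1,q_2\in Q(D)$. We say that $(D,R,q_1,q_2)$ is \emph{admissible} if
$q_1q_2$ is non-zero in $H^4(BP(D,R))$ and the following holds.
\begin{itemize}
\item If $p$ is odd, $\widehat q_1$ and $\widehat q_2$ vanish on all
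$R$--isotropic pairs.
\item If $p=2$, all $R$--isotropic pairs are linearly dependent, and $a^2\in R$
for all $a\in D^*$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:vanishing}
Let $(D,R,q_1,q_2)$ be admissible, let $L\leq G$ be finite, and let
$\theta\co L\to D$ be a homomorphism. Suppose that $\theta^*R=0$ and that every
class in $\theta^*Q(D)$ extends to $BG$. If $v_j\in H^2(BG)$ extends
$\theta^*q_j$, then $c^*\iota^*(v_1v_2)=0$ in $H^4(X(L))$.
\end{proposition}

\begin{proof}
Let $q=\sum_i a_ib_i\in Q(D)$, and let $v\in H^2(BG)$ extend $\theta^*q$. Write
$v(k)=(\iota\phi^kc)^*v$ for the value of $v$ on the $k$--th power of the
family. By Lemma~\ref{lem:mu},
\begin{equation}\label{eq:quadratic}
v(k)=\sum_i a_i'b_i'+k\sum_i(a_i'b_i''+a_i''b_i')+k^2\sum_i a_i''b_i''.
\end{equation}
Since $\phi^0$ is constant, $v(0)=0$. Taking $q=ab$ gives $a'b'=0$ for all
$a,b\in D^*$. Thus the ideal $\mathfrak a\subset H^*(X(L))$ generated by the
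classes $a'$ satisfies $\mathfrak a^2=0$.

If $x,y\in L$ commute, then $[x|y]-[y|x]$ is a cycle in the bar complex, on
which $\theta^*q$ takes the value $\widehat q(\theta x,\theta y)$. As
$\theta^*R=0$, the pair $(\theta x,\theta y)$ is $R$--isotropic. So $\theta''$
lands in the subcomplex $B'\subset BD$ of tuples whose entries are pairwise
$R$--isotropic.

\smallskip
\noindent\textbf{Case $p$ odd.} By (\ref{eq:quadratic}),
\[v_j(1)+v_j(-1)=(\theta'')^*(2q_j)\qquad\text{and}\qquad
v_j(1)-v_j(-1)\in\mathfrak a.\]
Since $2ab=ab-ba$, the class $2q_j$ is represented by the bar cocycle
$\widehat q_j$, which is identically zero on $B'$. Therefore inversion changes
the sign of $v_j(1)$, and
\[v_j(1)=\tfrac12\bigl(v_j(1)-v_j(-1)\bigr)\in\mathfrak a.\]
Hence $v_1(1)v_2(1)=0$.

\smallskip
\noindent\textbf{Case $p=2$.} We claim that every product $a_1''a_2''a_3''$
is zero. For $a\in D^*$ we have $\beta\theta^*a=\theta^*a^2=0$, so $\theta$
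lifts to a homomorphism into $\widetilde D=(\Z/4)^{\dim D}$. For a line
$\ell\subset D$, let $\tilde\ell\subset\widetilde D$ be its preimage. By
admissibility, $\theta''$ factors through the subcomplex
$B''=\bigcup_\ell B\tilde\ell$ of $B\widetilde D$. Any two of the $B\tilde\ell$
meet in $B(2\widetilde D)$, so
\[H^*\bigl(B'',B(2\widetilde D)\bigr)\cong
\bigoplus_\ell H^*\bigl(B\tilde\ell,B(2\widetilde D)\bigr).\]
The class $a_1$ vanishes on $B(2\widetilde D)$. On $B\tilde\ell$, the classes
$a_2$ and $a_3$ are multiples of a single class that lifts to $\Z/4$, so
$a_2a_3$ vanishes there. Lemma~\ref{lem:glue}(1) proves the claim.

Now $v_1(1)v_2(1)$ is a sum of products of four factors $a'+a''$. Each term in
the expansion contains two factors $a'$ or three factors $a''$, and so is zero.
\end{proof}

The class $v(1)+v(-1)$ is the odd-primary counterpart of the class $a_2$
of~\cite{RV}.

\subsection{Examples}

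\begin{example}\label{ex:odd}
Let $p$ be odd. Suppose $R_0\subset Q(D_0)$ is a subspace and
$q\in Q(D_0)\setminus R_0$ is such that $\widehat q$ vanishes on
$R_0$--isotropic pairs. Classes of this kind underlie the counterexamples to
Noether's problem due to Saltman~\cite{Sa} and Bogomolov~\cite{Bo}. Put
$D=D_0\oplus D_0$ and $R=R_0\oplus R_0$, and let $q_1,q_2$ be the two copies of
$q$. Then $P(D,R)=P(D_0,R_0)^2$, so $(D,R,q_1,q_2)$ is admissible by the
K\"unneth formula.

To obtain such a $q$, let $\Sigma$ be the closed orientable surface of genus
two. Put $D_0=H_1(\Sigma;\F_p)$, and let $R_0$ be the kernel of the cup product
$Q(D_0)\to H^2(\Sigma)$. The annihilator of $R_0$ in $\Lambda^2D_0$ is spanned
by a bivector of rank four, so an $R_0$--isotropic pair has $x\wedge y=0$. Any
$q\notin R_0$ will therefore do.
\end{example}

\begin{example}\label{ex:two}
Let $p=2$, and let $D$ be the field with $2^{120}$ elements. Let $R$ be spanned
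by the squares $a^2$ and the quadratic forms $x\mapsto a(x^3)$, for $a\in D^*$.
An $R$--isotropic pair satisfies $xy(x+y)=0$, so it is linearly dependent over
$\F_2$.

We have $\dim D+\dim R\leq360$. In the spectral sequence of the extension, the
kernel of $H^4(BD)\to H^4(BP(D,R))$ is produced by differentials from total
degree three. Its dimension is thus at most $\binom{362}{3}=7{,}840{,}920$,
whereas $H^4(BD)$ has dimension $\binom{123}{4}=9{,}078{,}630$. So some monomial
of degree four survives. Writing it as $q_1q_2$ gives an admissible quadruple.
\end{example}

\section{Connected groups: Construction}\label{sec:construction}

In this section we fix an admissible quadruple $(D,R,q_1,q_2)$ and construct a
group $G$ to which Proposition~\ref{prop:vanishing} applies.

\subsection{The group $PU(p)$}\label{sec:PU}

We recall some standard facts; compare \cite{ACG}. Let $\zeta=e^{2\pi i/p}$,
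and let $V\cong\F_p^2$ be the subgroup of $PU(p)$ generated by
$\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1})$ and the cyclic permutation matrix.
It is its own centralizer, and its normalizer $N_0$ satisfies $N_0/V=SL(V)$.
Call a commuting tuple in $PU(p)$ \emph{toral} if its lifts to $U(p)$ commute.
A non-toral tuple generates a conjugate of $V$. Indeed, if two lifts have a
non-trivial scalar commutator, then one permutes the eigenlines of the other
cyclically. These two entries generate a conjugate of $V$, which the remaining
entries centralize.

Identify the center of $SU(p)$ with $\F_p$, and let $w\in H^2(BPU(p))$ classify
the extension $SU(p)\to PU(p)$. The preimage of $V$ in $SU(p)$ is the
Heisenberg group of exponent $p$ if $p$ is odd, and $Q_8$ if $p=2$. So in a
suitable basis $a,b$ of $V^*$, the class $\omega=w|_{BV}$ is
\[\omega=ab\quad(p\text{ odd}),\qquad \omega=a^2+ab+b^2\quad(p=2).\]
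Up to sign, $\widehat\omega$ is the commutator pairing.

Let $Q_m$ be the Milnor primitives, and put $\bar a=\beta a$, $\bar b=\beta b$.
The class $Q_mQ_0w$ restricts on $BV$ to
\[d_m=\bar a\,\bar b^{\,p^m}-\bar a^{\,p^m}\bar b.\]
By Dickson's theorem~\cite{Di},
\begin{equation}\label{eq:dickson}
\F_p[\bar a,\bar b]^{SL(V)}=\F_p[d_1,\,d_2/d_1].
\end{equation}
We write $e=Q_1Q_0w$. This class vanishes on every torus in $PU(p)$, since
$Q_0w$ has odd degree.

\subsection{A prescribed centralizer}

Let $A=\F_p^4$ and $U=A\oplus D$, and regard $Q(D)$ as a subspace of $Q(U)$ by
means of the projection. Let $f_1,\ldots,f_n$ be all the linear maps $U\to V$
that map $A$ onto $V$. By Lemma~\ref{lem:span}, the map
\[\rho\co\F_p^n\to Q(U),\qquad \rho(k)=\sum_i k_if_i^*\omega,\]
is surjective. In particular $(f_1,\ldots,f_n)\co U\to V^n$ is injective, and
we identify $U$ with its image. Put $K=\rho^{-1}(R)$. Let $\Gamma=K^\perp$ be
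its annihilator under the dot product, viewed as a subgroup of the center
$\F_p^n$ of $SU(p)^n$. Until the end of Section~\ref{sec:kernel}, we set
\[G=SU(p)^n/\Gamma.\]

Write $w_i$ and $e_i$ for the copies of $w$ and $e$ on the $i$--th factor of
$PU(p)^n$, and put $\varepsilon=e_1\cdots e_n$. We use the same letters for
classes on $BPU(p)^n$ and for their pullbacks to $BG$. The map $G\to PU(p)^n$
is the central extension by $K^*$ classified by $k\mapsto\sum_ik_iw_i$. Let
\[L\trianglelefteq F\trianglelefteq N\]
be the preimages in $G$ of $U\leq V^n\leq N_0^n$, and let $\theta$ be the
composite $L\to U\to D$. Write $P=P(D,R)$.

\begin{lemma}\label{lem:G}\
\begin{enumerate}
\item We have $\theta^*R=0$, and every class in $\theta^*Q(D)$ extends to $BG$.
\item The projection $A\times P\to U$ lifts to a homomorphism $A\times P\to L$.
\item If $g\in F$ centralizes a subgroup of $F$ whose image in $V^n$ contains
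$A$, then $g\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $L\to U$ is classified by $\rho|_K$, whose image is $R$. So a
homomorphism to $U$ lifts to $L$ exactly when it pulls $R$ back to zero. This
gives (2) and the first half of (1). The pullback of $\rho(k)$ to $BL$ extends
to $\sum_ik_iw_i$, which gives the second half.

For (3), let $(g_1,\ldots,g_n)\in V^n$ be the image of $g$. The hypothesis says
that $\sum_ik_i\,\widehat\omega(f_ix,g_i)=0$ for all $x\in A$ and $k\in K$.
Since $K\supset\ker\rho$, Lemma~\ref{lem:rigid} shows that
$(g_1,\ldots,g_n)\in U$.
\end{proof}

\section{Connected groups: The kernel of $\iota^*$}\label{sec:kernel}

Choose $v_1,v_2\in H^2(BG)$ extending $\theta^*q_1$ and $\theta^*q_2$. By
Proposition~\ref{prop:vanishing}, their product vanishes on $X(L)$. In this
section we multiply it by a class that makes it vanish on all of $\Bcom G$ and
leaves it non-zero on $BG$.

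\subsection{Removing the toral tuples}

Let $\T\subset\Bcom PU(p)$ be the realization of the toral tuples. For $p=2$,
the next lemma also follows from the computation of $H^*(\T)$ in \cite{AGV1}.

\begin{lemma}\label{lem:toral}
The class $e$ is nilpotent in $H^*(\T)$.
\end{lemma}

\begin{proof}
For $1\leq r\leq p$, let $\T_r\subset\T$ be formed by the tuples whose lifts
have at most $r$ joint eigenspaces. Then $\T_1$ is a point and $\T_p=\T$.
Consider the pairs consisting of an unordered decomposition of $\mathbb C^p$
into $r$ non-zero orthogonal subspaces, and a tuple in $PU(p)$ whose lifts act
by scalars on each summand. These pairs form a simplicial space. Its
realization $\T_r'$ is a bundle over the compact manifold of decompositions,
and its fibers are classifying spaces of tori in $PU(p)$. So $e$ is nilpotent
on $\T_r'$, by Lemma~\ref{lem:glue}(3).

In each simplicial degree, the projection $\T_r'\to\T_r$ is bijective over the
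complement of $\T_{r-1}$. The result follows from Lemma~\ref{lem:glue}(1) by
induction on $r$.
\end{proof}

\begin{lemma}\label{lem:nontoral}
If $u\in H^*(\Bcom G)$ pulls back to zero on $X(F,N)$, then
$(\iota^*\varepsilon)^su=0$ for large $s$.
\end{lemma}

\begin{proof}
Let $B_0\subset\Bcom G$ be formed by the tuples having a toral image in at
least one factor $PU(p)$. By Lemmas~\ref{lem:toral} and~\ref{lem:glue}(2),
$\varepsilon$ is nilpotent on $B_0$.

A tuple outside $B_0$ generates a conjugate of $V$ in each factor. It can
therefore be written as $gxg^{-1}$ with $x$ a commuting tuple in $F$, and it
determines the coset $gN$. So in each simplicial degree,
$c\co X(F,N)\to\Bcom G$ is bijective over the complement of $B_0$. Now apply
Lemma~\ref{lem:glue}(1).
\end{proof}

\subsection{Localizing at $A$}

Let $S\subset H^*(BV^n)$ be the polynomial algebra generated by the Bocksteins
of the degree one classes. Restriction to $BA$ maps $S$ to the corresponding
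polynomial algebra $S_A$, over which $H^*(BA)$ is free.

We will use Quillen's stratification theorem \cite[Theorem 10.2]{Q1} in the
following form. For an elementary abelian $p$--subgroup $E\leq L$, call
$x\in E\otimes\Fbar$ \emph{generic} if it lies in $E'\otimes\Fbar$ for no
proper subgroup $E'<E$. There is a unique ring homomorphism $\Hev(BE)\to\Fbar$
with $\beta\lambda\mapsto\lambda(x)$ for all $\lambda\in E^*$. The theorem says
that every ring homomorphism $\Hev(BL)\to\Fbar$ is obtained by restriction from
such a pair $(E,x)$ with $x$ generic, and that this pair is unique up to
conjugacy in $L$.

\begin{proposition}\label{prop:z}
There is a homogeneous class $z\in\Hev(BPU(p)^n)$ such that $z|_{BV^n}\in S$,
$z|_{BA}\neq0$, and $\iota^*(zv_1v_2)=0$.
\end{proposition}

\begin{proof}
On each of the spaces $X(-,-)$, write $u=c^*\iota^*(v_1v_2)$. Let $\Lambda$ be
the set of linear forms on $V^n$ that do not vanish on $A$, and put
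\[y=\prod_{\lambda\in\Lambda}\beta\lambda\in S.\]
Then $y|_{BA}\neq0$. We also regard $y$ as a class on $BF$. Note that a
subspace of $V^n$ either contains $A$ or is annihilated by some
$\lambda\in\Lambda$.

\smallskip
\noindent\textbf{Step 1:} \emph{A power of $\mu^*y$ annihilates $u$ on
$X(L,F)$.} We know that $u=0$ on $X(L)$. By Lemmas~\ref{lem:trace}
and~\ref{lem:descent}, it is enough to check that $F/L$ acts freely on the
homomorphisms $\xi\co\Hev(BL)\to\Fbar$ with $\xi(y)\neq0$. Let $\xi$ come from
$(E,x)$ with $x$ generic. No $\lambda\in\Lambda$ vanishes on $E$, so the image
of $E$ in $V^n$ contains $A$. Suppose $g\in F$ fixes $\xi$. After multiplying
$g$ by an element of $L$, we may assume that it normalizes $E$ and fixes $x$.
Since $x$ is generic, $g$ centralizes $E$. Hence $g\in L$ by
Lemma~\ref{lem:G}(3).

\smallskip
\noindent\textbf{Step 2:} \emph{A power of $\mu^*y$ annihilates $u$ on $X(F)$.}
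For $\lambda\in\Lambda$, let $F_\lambda\trianglelefteq F$ be the kernel of
$\lambda$. By Lemma~\ref{lem:G}(3), an abelian subgroup of $F$ lies in $L$ or
in some $F_\lambda$. Therefore
\[X(F)=X(L,F)\cup\bigcup_{\lambda\in\Lambda}X(F_\lambda,F).\]
The class $\mu^*y$ vanishes on the fibers of $X(F_\lambda,F)\to G/F$, so it is
nilpotent on $X(F_\lambda,F)$. The assertion follows from Step 1 and
Lemma~\ref{lem:glue}(2).

\smallskip
\noindent\textbf{Step 3:} \emph{We replace $y$ by a class from $BPU(p)^n$.} Let
$J\subset S$ be the ideal of elements that annihilate $u\in H^*(X(F))$. The
group $W=N/F=SL(V)^n$ acts on $X(F)$ by deck transformations over $X(F,N)$. It
fixes $u$, and $S\to H^*(X(F))$ is equivariant by Lemma~\ref{lem:mu}(2). So $J$
is $W$--invariant. Choose $s$ with $y^s\in J$. The non-leading coefficients of
the polynomial
\[\prod_{g\in W}(t-gy^s)\]
are homogeneous elements of $J\cap S^W$. One of them, say $y_1$, is non-zero on
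$BA$, because the restricted polynomial has the non-zero root $y^s|_{BA}$ in
the domain $S_A$.

The classes $d_1$ and $d_2$ extend to $BPU(p)$. By (\ref{eq:dickson}), for
large $r$ the element $(\varepsilon|_{BV^n})^ry_1\in J$ therefore extends to a
class $z_0$ on $BPU(p)^n$. By construction, $\iota^*(z_0v_1v_2)$ vanishes on
$X(F)$.

\smallskip
\noindent\textbf{Step 4:} \emph{Conclusion.} A homomorphism $S\to\Fbar$ is a
point of $(V\otimes\Fbar)^n$. It is non-zero on $\varepsilon$ exactly when the
two coordinates of each component are linearly independent over $\F_p$, and $W$
acts freely on such points. By Lemmas~\ref{lem:trace} and~\ref{lem:descent},
$\iota^*(\varepsilon^sz_0v_1v_2)$ vanishes on $X(F,N)$ for large $s$. By
Lemma~\ref{lem:nontoral}, it vanishes on $\Bcom G$ once $s$ is increased
further. Put $z=\varepsilon^sz_0$. Each $f_i$ maps $A$ onto $V$, so
$\varepsilon|_{BA}\neq0$, and hence $z|_{BA}\neq0$.
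\end{proof}

\subsection{Non-injectivity}

\begin{theorem}\label{thm:main}
For every prime $p$ there is a compact connected Lie group $G=SU(p)^n/\Gamma$,
with $\Gamma$ central, such that neither
\[H^*(BG;\Z)\to H^*(\Bcom G;\Z)\quad\text{nor}\quad
H^*(BG;\F_p)\to H^*(\Bcom G;\F_p)\]
is injective. The first kernel contains elements of order $p$ in infinitely
many degrees.
\end{theorem}

\begin{proof}
Take an admissible quadruple from Example~\ref{ex:odd} or~\ref{ex:two}, the
group $G$ of Section~\ref{sec:construction}, and the class $z$ of
Proposition~\ref{prop:z}. For $m\geq0$, the class
\[\kappa_m=\varepsilon^m z\,w_1\,v_1v_2\in H^*(BG;\F_p)\]
lies in the kernel of $\iota^*$. We claim that $\beta\kappa_m\neq0$.

Pull back along the map $BA\times BP\to BL\to BG$ of Lemma~\ref{lem:G}(2). The
class $v_1v_2$ becomes $1\otimes q_1q_2$. Hence, modulo
$H^*(BA)\otimes H^{>4}(BP)$, the classes $\kappa_m$ and $\beta\kappa_m$ become
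\[\bigl(\varepsilon^mz\cdot f_1^*\omega\bigr)\big|_{BA}\otimes q_1q_2
\qquad\text{and}\qquad
\bigl(\varepsilon^mz\cdot f_1^*\beta\omega\bigr)\big|_{BA}\otimes q_1q_2.\]
Here we used that $\beta$ vanishes on $S_A$. Now $\beta\omega=\bar ab-a\bar b$
is non-zero, and it stays non-zero on $BA$ because $f_1(A)=V$. The factor
$(\varepsilon^mz)|_{BA}$ is a non-zero element of $S_A$, so it is not a zero
divisor in $H^*(BA)$. Finally, $q_1q_2\neq0$ in $H^4(BP)$ by admissibility.
This proves the claim.

In particular $\kappa_m\neq0$. The integral Bockstein of $\kappa_m$ reduces to
$\beta\kappa_m$, so it has order $p$. By naturality, it vanishes on $\Bcom G$.
\end{proof}

\begin{remark}
These classes vanish on every closed abelian subgroup of $G$. So at each prime,
the detection statement conjectured by Adams remains false when all closed
abelian subgroups are allowed, and it is false integrally as well.
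\end{remark}

\section{Two cases of injectivity}\label{sec:positive}

We return to a general compact connected Lie group $G$.

\subsection{Low degrees}

Let $\Bcom G_1\subset\Bcom G$ be formed by the tuples that lie in a torus, and
let $\Ecom G_1$ be the homotopy fiber of $\Bcom G_1\to BG$. The inclusion of
the $1$--skeleton $\Sigma G$ splits this fibration after looping. We need three
known results.
\begin{enumerate}
\item If $G$ is simply connected, $\Ecom G_1$ is $3$--connected
\cite[Proposition 3.3]{AG}.
\item If $G$ is moreover simple, $\pi_4(\Bcom G_1)\cong\Z^2$ \cite{AGG}, and
hence $\pi_4(\Ecom G_1)\cong\Z$.
\item For $G=SU(2)$, the map $\pi_4(\Ecom G_1)\to\pi_4(BG)$ induced by
$\iota\phi^{-1}$ is surjective \cite[Remark 11 and Lemma 17]{AGV2}.
\end{enumerate}
Villarreal~\cite{Vi} treats the lifting problem below in dimensions at most
three.

\begin{theorem}\label{thm:five}
For $G$ compact and connected, the inclusion of the $5$--skeleton of $BG$ lifts
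to $\Bcom G$ up to homotopy. Hence $\iota^*$ is injective in degrees at most
five, with any coefficients.
\end{theorem}

\begin{proof}
Let $\pi=\pi_1(G)$, and write the universal cover of $G$ as
$H\times\mathbb R^m$ with $H$ compact. The preimage of a maximal torus in this
cover is connected and abelian. So $\Bcom G_1\to BG$ pulls back to the
corresponding map for the cover, and $\Ecom G_1\simeq\Ecom H_1$. By (1) and
(2), this space is $3$--connected and its fourth homotopy group is $\Z^r$,
where $r$ is the number of simple factors of $H$. The group $\pi_3(G)\cong\Z^r$
is generated by homomorphisms from $SU(2)$. By (3), $\iota\phi^{-1}$ therefore
induces a surjection, and hence an isomorphism,
\begin{equation}\label{eq:pi4}
\pi_4(\Ecom G_1)\longrightarrow\pi_4(BG).
\end{equation}

Let $\tau\co BG\to K(\pi,2)$ be the Postnikov truncation. The space $\Bcom G_1$
is simply connected, and its second homotopy group is generated by that of
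$BT$, for a maximal torus $T$. So $\phi^{-1}$ acts on this group by $-1$, and
$\tau\iota\phi^{-1}\simeq(-\tau)\iota$. Thus $\iota\phi^{-1}$ and $-\tau$ define
a map from the fibration $\Bcom G_1\to BG$ to the fibration $\tau$, inducing
(\ref{eq:pi4}) on fibers.

Let $o\in H^5(K(\pi,2);\Z^r)$ be the primary obstruction to a section of
$\tau$, so that $\tau^*o=0$. Under (\ref{eq:pi4}), the primary obstruction to a
section of $\Bcom G_1\to BG$ is $(-\tau)^*o$. Since $H_5(K(\pi,2);\Z)$ is
finite, $o$ lies in $\mathrm{Ext}(H_4(K(\pi,2);\Z),\Z^r)$. The group
$H_4(K(\pi,2);\Z)$ is Whitehead's quadratic functor of $\pi$, on which $-1$
acts trivially. Therefore $(-\tau)^*o=\tau^*o=0$, and a section exists over the
$5$--skeleton.
\end{proof}

\subsection{Spin groups}

\begin{proposition}\label{prop:spin}
For $G=\Spin(n)$ with $n\geq3$, the map $\iota^*$ is injective with
coefficients in $\F_2$ and in $\Z$.
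\end{proposition}

\begin{proof}
Take $p=2$, and let $\Delta\leq G$ be the preimage of the diagonal matrices in
$SO(n)$. Quillen~\cite{Q2} showed that $H^*(BG)$ embeds in $H^*(B\Delta)$ and
that the latter ring is a complete intersection, hence Cohen--Macaulay. By
Carlson~\cite{Ca}, Cohen--Macaulay cohomology is detected on the centralizers
$L=C_\Delta(E)$ of the elementary abelian subgroups $E$ of maximal rank. By
Lemma~\ref{lem:mu}(1), it suffices to show that $\mu^*\co H^*(BL)\to H^*(X(L))$
is injective for each such $L$.

Squaring defines an anisotropic quadratic form on $L/E$. Thus $L$ is the
product of an elementary abelian group with one of $\Z/2$, $\Z/4$ and $Q_8$. In
each case $H^*(BL)$ is free over a polynomial subalgebra that embeds in
$H^*(BE)$, with a basis of classes $b_i$ that have degree at most three and are
inflated from $L/E$.

As $E$ is central in $L$, the space $X(L)$ contains $G/L\times BE$. There $\mu$
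is the composite $G/L\times BE\to BL\times BE\to BL$, whose second map is
multiplication. Let $\sum_ib_ih_i\neq0$, with the $h_i$ in the polynomial
subalgebra, and let $d$ be the least degree of a $b_i$ with $h_i\neq0$. The
image of this class in $H^d(G/L)\otimes H^*(BE)$ is
\[\sum_{\deg b_i=d}b_i|_{G/L}\otimes h_i|_{BE}.\]
This is non-zero, because $G$ is $2$--connected and so $H^d(BL)\to H^d(G/L)$ is
injective.

An integral class in the kernel vanishes on a maximal torus, so it is torsion.
All torsion in $H^*(BG;\Z)$ has order two~\cite{Ko}, and hence embeds in
$H^*(BG;\F_2)$. The integral statement follows.
\end{proof}

\appendix

\section{Linear algebra of degree two classes}

Here $A\subset U$ are finite $\F_p$--vector spaces, and $V$ and $\omega$ are as
in Section~\ref{sec:PU}. We let $f_1,\ldots,f_n$ be the linear maps $U\to V$
with $f_i(A)=V$, and we put $\rho(k)=\sum_ik_if_i^*\omega$ for $k\in\F_p^n$.

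\begin{lemma}\label{lem:span}
If $\dim A\geq3$, then $\rho$ maps $\F_p^n$ onto $Q(U)$.
\end{lemma}

\begin{proof}
Call linear forms on $U$ \emph{independent} if their restrictions to $A$ are
linearly independent. For an independent pair $\lambda,\nu$, the image of
$\rho$ contains $\lambda\nu$ if $p$ is odd, and $\lambda^2+\lambda\nu+\nu^2$ if
$p=2$.

Suppose $p=2$ and $\lambda|_A\neq0$. Extend $\lambda$ to an independent triple
$\lambda,\nu,\eta$. The classes given by $(\lambda,\nu)$, $(\lambda,\eta)$ and
$(\lambda,\nu+\eta)$ add up to $\lambda^2$. Such $\lambda$ span $U^*$, so the
image contains all squares.

For every $p$, the image thus contains all squares and all products of
independent pairs. Choose forms $\lambda_i$ that restrict to a basis of $A^*$.
The products $(\lambda_i+\delta)(\lambda_j+\delta')$, with $i\neq j$ and
$\delta,\delta'$ vanishing on $A$, span $Q(U)$ modulo squares.
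\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\dim A=4$ and $(g_1,\ldots,g_n)\in V^n$. Suppose that
$\sum_ik_i\,\widehat\omega(f_ix,g_i)=0$ for all $x\in A$ and $k\in\ker\rho$.
Then there is $u\in U$ with $g_i=f_iu$ for all $i$.
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{lem:span}, there are functionals $\psi_x$ on
$Q(U)$, depending linearly on $x\in A$, with
\[\psi_x(f_i^*\omega)=\widehat\omega(f_ix,g_i).\]
The right side is zero when $f_ix=0$. Applying Lemma~\ref{lem:span} to
$A/\langle x\rangle\subset U/\langle x\rangle$, we obtain
\begin{equation}\label{eq:psi}
\psi_x(\lambda\nu)=0\quad\text{whenever}\quad\lambda(x)=\nu(x)=0.
\end{equation}

Extend a basis $x_1,\ldots,x_4$ of $A$ to a basis $\{x_l\}$ of $U$, with dual
basis $\{\lambda_l\}$. By (\ref{eq:psi}), $\psi_{x_i}$ vanishes on the monomials
not involving $\lambda_i$. For distinct $i,j\leq4$ and $l\notin\{i,j\}$, apply
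(\ref{eq:psi}) to $x_i+x_j$ and $(\lambda_i-\lambda_j)\lambda_l$. This shows
that
\[u_l:=\psi_{x_i}(\lambda_i\lambda_l)\]
does not depend on the choice of $i\leq4$ with $i\neq l$. If $p=2$, take
distinct $i,j,l\leq4$, and apply (\ref{eq:psi}) to $x_i+x_j+x_l$ and
$(\lambda_i+\lambda_j)(\lambda_i+\lambda_l)$. We get
\[0=\psi_{x_i}(\lambda_i^2)+(u_i+u_l)+(u_i+u_j)+(u_j+u_l)
=\psi_{x_i}(\lambda_i^2).\]

Put $u=\sum_lu_lx_l$. We have shown that $\psi_x(q)=\widehat q(x,u)$ when $x$
is a basis vector of $A$ and $q$ is a monomial, and so this holds for all $x$
and $q$. Taking $q=f_i^*\omega$ gives $\widehat\omega(f_ix,\,g_i-f_iu)=0$ for
all $x\in A$. Since $f_i(A)=V$ and $\widehat\omega$ is non-degenerate,
$g_i=f_iu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} A. Adem, F. R. Cohen, and J. M. G\'omez, \emph{Commuting elements
in central products of special unitary groups}, Proc. Edinb. Math. Soc.
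\textbf{56} (2013).

\bibitem{ACT} A. Adem, F. R. Cohen, and E. Torres-Giese, \emph{Commuting
elements, simplicial spaces and filtrations of classifying spaces}, Math. Proc.
Cambridge Philos. Soc. \textbf{152} (2012).

\bibitem{AG} A. Adem and J. M. G\'omez, \emph{A classifying space for
commutativity in Lie groups}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{AGG} A. Adem, J. M. G\'omez, and S. Gritschacher, \emph{On the second
homotopy group of spaces of commuting elements in Lie groups}, Int. Math. Res.
Not. (2022); arXiv:2009.09045.

\bibitem{AGV1} O. Antol\'in-Camarena, S. Gritschacher, and B. Villarreal,
\emph{Classifying spaces for commutativity of low-dimensional Lie groups},
Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020); arXiv:1802.03632.

\bibitem{AGV2} O. Antol\'in-Camarena, S. Gritschacher, and B. Villarreal,
\emph{Higher generation by abelian subgroups in Lie groups}, Transform. Groups
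\textbf{28} (2023); arXiv:2009.12257.

\bibitem{Be} D. J. Benson, \emph{The image of the transfer map}, Arch. Math.
\textbf{61} (1993).

\bibitem{Bo} F. A. Bogomolov, \emph{The Brauer group of quotient spaces by
linear group actions}, Math. USSR-Izv. \textbf{30} (1988).

\bibitem{Ca} J. F. Carlson, \emph{Depth and transfer maps in the cohomology of
groups}, Math. Z. \textbf{218} (1995).

\bibitem{Di} L. E. Dickson, \emph{A fundamental system of invariants of the
general modular linear group with a solution of the form problem}, Trans. Amer.
Math. Soc. \textbf{12} (1911).

\bibitem{Fan} F. Fan, \emph{A counterexample to a conjecture of Adams},
preprint (2025).

\bibitem{Ka} M. Kameko, \emph{Nilpotent elements in the cohomology of the
classifying space of a connected Lie group}, arXiv:1906.04499.

\bibitem{Ko} A. Kono, \emph{On the integral cohomology of $B\Spin(n)$}, J.
Math. Kyoto Univ. \textbf{26} (1986).

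\bibitem{KY} A. Kono and N. Yagita, \emph{Brown--Peterson and ordinary and
Morava $K$--theories of the classifying spaces of compact Lie groups}, Trans.
Amer. Math. Soc. \textbf{339} (1993).

\bibitem{Q1} D. Quillen, \emph{The spectrum of an equivariant cohomology ring
I, II}, Ann. of Math. \textbf{94} (1971).

\bibitem{Q2} D. Quillen, \emph{The mod $2$ cohomology rings of extra-special
$2$--groups and the spinor groups}, Math. Ann. \textbf{194} (1971).

\bibitem{RV} D. A. Ramras and B. Villarreal, \emph{Commutative cocycles and
stable bundles over surfaces}, Forum Math. \textbf{31} (2019);
arXiv:1807.03736.

\bibitem{Sa} D. J. Saltman, \emph{Noether's problem over an algebraically
closed field}, Invent. Math. \textbf{77} (1984).

\bibitem{Vi} B. Villarreal, \emph{On the second homotopy group of the
classifying space for commutativity in Lie groups}, arXiv:2110.13109.

\end{thebibliography}

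\end{document}
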